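# Large Deviations of the Number of Points Where Nodal Lines Cross a Reference Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronovitch and Smilansky found that the number $N$ of nodal intersections of a monochromatic random wave with a straight segment has variance of order $k\ln k$, where $k$ is the wavenumber. We determine the large deviations of $N$ on every simple analytic curve. An excess by a fixed fraction of the mean, up to a saturation density, has probability $\exp[-(I+o(1))k^{1/2}]$ on a segment and $\exp[-(I+o(1))k^{2/3}]$ on any other curve. The rate $I$ is found exactly. On a segment it is a variational problem for the free Schrödinger equation. On other curves it is determined by the affine arc length and the maximum of the Airy function. A deficit has probability at most $e^{-ck}$. We also extend the variance formula to general curves, whose shape enters only at order $k$.

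## 1. Introduction

A tangle of random lines can be sampled by laying a test curve across it and counting the crossings. For the nodal lines of Berry's random waves [1], the mean of this count sees only the length of the curve. The long range order of the field shows in the fluctuations.

Aronovitch and Smilansky [2] computed the two point correlation of the crossings, and found that the number variance on a straight segment grows like $k\ln k$. Rudnick and Wigman [3] studied the variance for random eigenfunctions of the torus, and Nguyen [4] proved almost exponential concentration there. Wigman's survey [5] discusses logarithmic variances on general curves. Gass, Peccati and Stecconi [6] related the Gaussian fluctuations of planar observables of random waves to structures along straight lines.

Less is known about rare events. Basu, Dembo, Feldheim and Zeitouni [7] proved exponential concentration for the zeros of band limited stationary processes with integrable covariance, a condition which random waves violate. The closest work is by Feldheim, Feldheim and Priya [8]. Applied to a segment, it shows that densities above $k/\pi$ have probability at most $e^{-ck^2}$, and that an excess below this density has probability $e^{-o(k)}$. The true order of the latter exponent is not identified there, and exact exponents and conditional behaviour are posed as problems. We know of no large deviation principle for the present model, on a segment or on any other curve.

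Let $\Psi$ be the centred Gaussian field with covariance $J_0(|\mathbf r-\mathbf r'|)$. Let $\Gamma$ be a simple real-analytic curve, either closed or a compact arc, with length $\ell$, unit speed parametrization $\gamma(t)$ and curvature $\kappa(t)$. Let $N$ be the number of zeros of $\Psi(k\,\cdot)$ on $\Gamma$. Its mean is $\rho_0k\ell$, with $\rho_0=1/(\sqrt2\pi)$. Define $b=2^{1/3}\max|\mathrm{Ai}|=0.6748\ldots$ and

$$\rho(p)=\frac1\pi-\frac1{2\pi^2}\int_0^{2\pi}\frac{\cos^2\alpha}{1+\cos^2\alpha}\exp\Big(-\frac{p}{1+\cos^2\alpha}\Big)d\alpha,\qquad p\ge0. \tag{1}$$

This function is strictly increasing and strictly concave, with $\rho(0)=\rho_0$, $\rho'(0)=\rho_0/4$ and $\rho(\infty)=1/\pi$.

**Theorem 1.** *As $k\to\infty$, $N/k$ satisfies a large deviation principle with speed $\nu_k$ and rate function $I$. The function $I$ is continuous and strictly increasing on $[\rho_0\ell,\ell/\pi)$ and infinite elsewhere. In particular,*

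$$\ln\mathbb P(N\ge xk)=-(I(x)+o(1))\,\nu_k,\qquad \rho_0\ell<x<\ell/\pi .$$

*(i) If $\Gamma$ is straight, then $\nu_k=k^{1/2}$ and*

$$I(x)=\inf\Big\{\|v(0,\cdot)\|^2_{L^2(\mathbb R)}:\ i\partial_tv+\tfrac12\partial_z^2v=0,\ \int_0^\ell\rho\big(4|v(t,0)|^2\big)dt=x\Big\}. \tag{2}$$

*(ii) Otherwise $\nu_k=k^{2/3}$ and*

$$I(x)=\frac1{8\pi b^2}\inf\Big\{\int_0^\ell|\kappa|^{1/3}p\,dt:\ p(t)\ge0,\ \int_0^\ell\rho(p)\,dt=x\Big\}. \tag{3}$$

*(iii) In both cases, for each $\epsilon>0$ there is $c>0$ such that $\mathbb P(N/k\notin[\rho_0\ell-\epsilon,\ell/\pi+\epsilon])\le e^{-ck}$ for large $k$.*

Several ingredients have a history. Gaussian isoperimetry and a division into stable and unstable cells were used for nodal counts by Nazarov and Sodin [9]. The passage from isoperimetry to large deviations follows Ledoux [10]. The two speeds correspond to the eigenfunction restriction exponents $1/4$ and $1/6$ of Tataru [11] and of Burq, Gérard and Tzvetkov [12], though we need sharp constants. The number $b$ is Landau's constant for Bessel functions [13]. Foltin, Gnutzmann and Smilansky [14] found anomalous cumulants, caused by the Bessel turning point, for a quadratic functional on a circle.

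Section 2 reduces the problem to a deterministic one. Section 3 solves it for the line. Section 4 treats general curves, locates the extra crossings and gives the number variance. Section 5 makes comparisons and section 6 summarizes. The estimates are proved in the appendices.

## 2. Statistics of zeros from a rotating amplitude

### 2.1. Restricting the field to a curve

Write $e_\theta=(\cos\theta,\sin\theta)$, $\tau=\gamma'=e_{\vartheta(t)}$ and $n=\tau^\perp$. Put $\gamma_k(s)=k\gamma(s/k)$ and $L=k\ell$. For a field $F$ and $0\le s\le L$, define

$$u_F(s)=F(\gamma_k(s)),\qquad Z_F=u_F-iu_F',\qquad q_F=u_F''+u_F .$$

Then

$$Z'=i(Z-q). \tag{4}$$

If $Z$ has no real zero, which holds almost surely for $\Psi$ by Bulinskaya's lemma [15], then $(\arg Z)'=1-qV(Z)$ with $V(Z)=\operatorname{Re}(1/Z)$. The zeros of $u$ are the points where $\arg Z\in\pi/2+\pi\mathbb Z$, and at these points $(\arg Z)'=1$. Each such level is therefore crossed at most once, and we obtain Prüfer's formula

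$$\pi N=L-\int_0^Lq\,V(Z)\,ds+O(1). \tag{5}$$

We regard $\Psi$ as a Gaussian vector in the space of entire functions on $\mathbb C^2$ which are real on $\mathbb R^2$. Its Cameron–Martin space consists of the waves

$$h(\mathbf r)=\int_0^{2\pi}g(\theta)e^{i\mathbf r\cdot e_\theta}\frac{d\theta}{2\pi},\qquad g(\theta+\pi)=\overline{g(\theta)},\qquad \|h\|^2=\|g\|^2=\int_0^{2\pi}|g|^2\frac{d\theta}{2\pi}.$$

We use two standard facts [10] about a closed set $G$. Borell's inequality states that if $\mathbb P(G)\ge\frac12$, then $\Psi\in G+\{h:\frac12\|h\|^2\le r\}$ with probability at least $1-e^{-r}$. The Cameron–Martin inequality states that if $G=-G$, then $\mathbb P(G+h)\ge\mathbb P(G)e^{-\|h\|^2/2}$.

### 2.2. The density in the presence of a grazing wave

Let $\xi$ be the stationary process with covariance $J_0$. A wave running along the curve adds a sinusoid to $\xi$, as in Rice's problem of a sine wave in noise [16]. This shifts $Z$ by $\sqrt p\,e^{i\varphi}$ and leaves $q$ unchanged. We compute

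$$\mu(p)=\mathbb E\big[q_\xi V(Z_\xi+\sqrt p\,e^{i\varphi})\big]$$

for an independent uniform phase $\varphi$.

At a given point, $\xi$ and $\xi'$ are independent with variances $1$ and $\frac12$, and $\mathbb E[q_\xi\,|\,\xi,\xi']=\xi/2$. As a distribution on $\mathbb R^2$, $V(y)=(2\pi i)^{-1}\int\lambda_1|\lambda|^{-2}e^{i\lambda\cdot y}d\lambda$. Hence

$$\mu(p)=\frac1{4\pi}\int_{\mathbb R^2}\frac{\lambda_1^2}{|\lambda|^2}e^{-\lambda_1^2/2-\lambda_2^2/4}J_0(\sqrt p\,|\lambda|)\,d\lambda=1-\pi\rho(p). \tag{6}$$

The last step uses polar coordinates and $\int_0^\infty e^{-cr^2}J_0(ar)r\,dr=e^{-a^2/4c}/2c$.

### 2.3. Reduction to a deterministic problem

Define

$$\mathcal N_k(h)=\int_0^\ell\rho\big(|Z_h(kt)|^2\big)dt,\qquad X_k(r)=\sup\{\mathcal N_k(h):\tfrac12\|h\|^2\le r\}.$$

The following statement, proved in Appendix B, says that $\mathcal N_k$ predicts the count for all moderate shifts at once.

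**Proposition 1.** *For each $\epsilon>0$ there is $c>0$ with the following property. For large $k$ there are a closed symmetric set $G$ with $\mathbb P(G)\ge\frac34$ and a set $B$ with $\mathbb P(B)\le e^{-ck}$, such that*

$$|N(F_0+h)/k-\mathcal N_k(h)|\le\epsilon$$

*whenever $F_0\in G$, $\frac12\|h\|^2\le ck$ and $F_0+h\notin B$.*

The two Gaussian inequalities now give, for $r\le ck$ and $\frac12\|h\|^2\le ck$,

$$\mathbb P\big(N/k\notin[\rho_0\ell-\epsilon,\,X_k(r)+\epsilon]\big)\le e^{-r}+e^{-ck}, \tag{7}$$

$$\mathbb P\big(|N/k-\mathcal N_k(h)|\le\epsilon\big)\ge\tfrac34e^{-\|h\|^2/2}-e^{-ck}. \tag{8}$$

Since $X_k\le\ell/\pi$, taking $r=ck$ in (7) proves part (iii).

For parts (i) and (ii), let $X(y)$ be the supremum of the constraint integral in (2) or (3) over competitors of cost at most $y$. We shall show that

$$X\text{ is an increasing homeomorphism }[0,\infty)\to[\rho_0\ell,\ell/\pi),\qquad X_k(y\nu_k)\to X(y). \tag{9}$$

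Competitors can be scaled down continuously, so $I=X^{-1}$.

These facts imply the theorem. If $K$ is closed and $0\le y<\inf_KI$, then $K$ is at positive distance from $[\rho_0\ell,X(y)]$. By (7), $\mathbb P(N/k\in K)\le2e^{-y\nu_k}$ for large $k$. Conversely, for $x=X(y)$ there are $h_k$ with $\frac12\|h_k\|^2\le y\nu_k$ and $\mathcal N_k(h_k)\to x$. By (8), each neighbourhood of $x$ has probability at least $\frac12e^{-y\nu_k}$ for large $k$.

## 3. The straight line

Take $\gamma(t)=(t,0)$. For $f\in L^2(\mathbb R,d\alpha/2\pi)$, let

$$\mathcal Pf(t)=\int f(\alpha)e^{-it\alpha^2/2}\frac{d\alpha}{2\pi},\qquad 0\le t\le\ell .$$

This is $v(t,0)$ when $f$ is the Fourier transform of $v(0,\cdot)$. Thus $X(y)=\sup_{\|f\|^2\le y}\int\rho(4|\mathcal Pf|^2)dt$.

By Plancherel's theorem in the variable $\alpha^2/2$, the part of $\mathcal P$ with $|\alpha|>R$ has norm $O(R^{-1/2})$. The remaining part is Hilbert–Schmidt. So $\mathcal P$ is compact and the supremum is attained, which shows that $X$ is strictly increasing and smaller than $\ell/\pi$. Concavity of $\rho$ makes $(X(y)-\rho_0\ell)/y$ nonincreasing and bounded, so $X$ is continuous. Large multiples of a Gaussian $f$ give $X(\infty)=\ell/\pi$.

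To prove the convergence in (9), split

$$Z_h(kt)=\int(1+\cos\theta)e^{ikt\cos\theta}g(\theta)\frac{d\theta}{2\pi}$$

at $|\theta|=R/\sqrt k$. On the outer part, $(1+\cos\theta)^2/|\sin\theta|\le C\sqrt k/R$. By Plancherel's theorem in $\cos\theta$, its squared norm in $L^2(dt)$ is at most $C\|h\|^2/(R\sqrt k)$.

On the inner part put $f(\alpha)=k^{-1/2}g(\alpha/\sqrt k)1_{|\alpha|\le R}$. The symmetry of $g$ gives $\|f\|^2\le\frac12k^{-1/2}\|h\|^2$. The inner part equals $2e^{ikt}\mathcal Pf(t)+o(\|f\|)$, uniformly in $t$ and $f$. As $a\mapsto\rho(a^2)$ is Lipschitz,

$$\limsup X_k(y\sqrt k)\le X(y)+C\sqrt{y/R}.$$

Let $R\to\infty$.

Conversely, given a compactly supported $f$, define $g$ near $0$ by the same formula, near $\pi$ by symmetry, and as zero elsewhere. Then $\frac12\|h\|^2=\sqrt k\|f\|^2$ and $e^{-ikt}Z_h(kt)\to2\mathcal Pf(t)$ uniformly. Such $f$ are dense, so (9) and part (i) follow.

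Near the mean, $X(y)-\rho_0\ell\sim\rho_0\|\mathcal P\|^2y$. Therefore

$$I((1+\epsilon)\rho_0\ell)\sim\epsilon\sqrt\ell/\lambda_1\qquad(\epsilon\downarrow0),$$

where $\lambda_1$ is the top eigenvalue of the Hermitian kernel $(2\pi i(t-t'))^{-1/2}$ on $[0,1]$.

## 4. General curves

### 4.1. The cost of a grazing wave

Suppose $\Gamma$ is not straight, so that $\kappa$ has finitely many zeros. Call a finite union $A$ of disjoint closed intervals $A_i\subset(0,\ell)$ *regular* if:

- on each $A_i$, $\kappa\ne0$ and the tangent turns by less than $\pi/2$;
- no line is tangent to two different arcs $\gamma(A_i)$.

There are regular sets of length arbitrarily close to $\ell$. The first condition is met by deleting short intervals. For the second, parametrize two arcs by the direction $\theta$ of their tangent lines, as $\mathbf r_1(\theta)$ and $\mathbf r_2(\theta)$. Common tangents are the zeros of $(\mathbf r_1-\mathbf r_2)\cdot e_\theta^\perp$. Its derivative is $-(\mathbf r_1-\mathbf r_2)\cdot e_\theta$, which is nonzero at such a zero because $\mathbf r_1\ne\mathbf r_2$. So there are finitely many common tangents, and we delete small neighbourhoods of their points of contact.

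**Proposition 2.** *Let $A$ be regular.*

*(a) Uniformly in $h$,*

$$\int_A|\kappa|^{1/3}|Z_h(kt)|^2dt\le(4\pi b^2+o(1))\,k^{-2/3}\|h\|^2 .$$

*(b) For each smooth $a\ge0$ supported in the interior of $A$, there are $h_k$ with $|Z_{h_k}(k\,\cdot)|\to a$ in $L^2(A)$ and $4\pi b^2k^{-2/3}\|h_k\|^2\to\int|\kappa|^{1/3}a^2dt$.*

The proof is in Appendix C.

### 4.2. The rate function

Here $X(y)$ is the supremum of $\int\rho(p)dt$ under the constraint $\int|\kappa|^{1/3}p\,dt\le8\pi b^2y$. It is concave, and constant choices of $p$ show that it tends to $\ell/\pi$. Chebyshev's inequality on the sets $\{|\kappa|\ge\delta\}$ shows that $X<\ell/\pi$ and that $X(0+)=\rho_0\ell$. This gives the first half of (9).

Part (a), with $p=|Z_h(k\,\cdot)|^21_A$, gives

$$\limsup X_k(yk^{2/3})\le X(y)+(\ell-|A|)/\pi .$$

For the lower bound, take any $p$ of cost less than $y$. Approximate $\sqrt p$ in $L^2(A)$ by a smooth $a$ and use part (b). This gives $\liminf X_k(yk^{2/3})\ge X(y)-(\ell-|A|)/\pi$. Letting $|A|\to\ell$ proves (9) and completes the proof of Theorem 1.

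The infimum (3) can be evaluated. For $\lambda>0$ and $\kappa(t)\neq0$, let $p_\lambda(t)$ be the unique maximizer over $p\ge0$ of

$$H_t(p)=\rho(p)-\lambda|\kappa(t)|^{1/3}p .$$

Thus $p_\lambda=0$ where $\lambda|\kappa|^{1/3}\ge\rho_0/4$, and $\rho'(p_\lambda)=\lambda|\kappa|^{1/3}$ elsewhere. By continuity, each $x\in(\rho_0\ell,\ell/\pi)$ equals $\int\rho(p_\lambda)dt$ for some $\lambda$. Integrating $H_t(p)\le H_t(p_\lambda)$ shows that this $p_\lambda$ is the minimizer.

For a circle of radius $R_0$ the minimizer is constant, and

$$\ln\mathbb P(N\ge xk)\sim-\frac{(kR_0)^{2/3}}{4b^2}\,\rho^{-1}(x/\ell). \tag{10}$$

On a closed convex curve, Hölder's inequality gives $\int|\kappa|^{1/3}dt\le(2\pi)^{1/3}\ell^{2/3}$, with equality only for the circle. Testing (3) with constant $p$ shows that the circle has the strictly largest rate among closed convex analytic curves of length $\ell$, for every $x\in(\rho_0\ell,\ell/\pi)$.

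### 4.3. Where the extra intersections lie

**Corollary.** *Let $\Gamma$ be as in (ii), and let $x$ and $\lambda$ be as above. Conditionally on $N\ge xk$, the number of intersections on any subarc $\gamma(J)$, divided by $k$, tends in probability to $\int_J\rho(p_\lambda)dt$.*

So the excess gathers on the flattest parts of the curve.

*Proof.* Fix $\epsilon>0$. Apply Proposition 1 to both $\Gamma$ and $\gamma(J)$, and intersect the two sets $G$. By Borell's inequality, $\Psi=F_0+h$ with $F_0\in G$ and $\frac12\|h\|^2\le(I(x)+\epsilon)k^{2/3}$, outside an event of probability $o(\mathbb P(N\ge xk))$. The two sets $B$ are equally negligible.

Choose a regular $A$ with $|A|>\ell-\epsilon$, and put $p=|Z_h(k\,\cdot)|^21_A$. When $N\ge xk$, the function $p$ has cost at most $I(x)+2\epsilon$, and $\int\rho(p)dt\ge x-2\epsilon$. Hence $\int[H_t(p_\lambda)-H_t(p)]dt=O(\epsilon)$. Since $H_t$ is strictly concave, $p$ approaches $p_\lambda$ in measure as $\epsilon\to0$. Proposition 1 for $\gamma(J)$ gives the claim. ∎

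### 4.4. Number variance

Let $\Sigma_0^2(L)=L\ln L/(2\pi^3)+O(L)$ be the variance found in [2] for a segment of length $L$, written at unit wavenumber. Let $\phi$ and $\phi'$ be the angles between the chord from $\gamma(t)$ to $\gamma(t')$ and the tangents at its two ends.

**Theorem 2.**

$$\operatorname{Var}N=\Sigma_0^2(k\ell)+\frac{k}{4\pi^3}\int_0^\ell\!\!\int_0^\ell\Big[\frac{\cos2\phi\,\cos2\phi'}{|\gamma(t)-\gamma(t')|}-\frac1{|t-t'|}\Big]dt\,dt'+o(k).$$

The proof is in Appendix D. We claim no novelty for the leading term (see [2, 5]). Curvature changes the variance only at order $k$, although it changes the power of $k$ in the tail.

## 5. Comparison with other fields

The normal derivative of $\Psi$ on a line, the second process studied in [2], has covariance $2J_1(s)/s$. This is integrable and band limited, so by [7] both tails of its zero count are exponentially small. Waves running along the line have no normal derivative, and the cheap excess of Theorem 1 is absent.

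For $\Psi$ itself on a segment, [8, Theorem 2] gives every fixed fractional deficit a probability of at least $e^{-Ck}$. The order of the lower tail in part (iii) is therefore sharp for segments.

## 6. Summary

| Curve | $\operatorname{Var}N$, leading order | $-\ln\mathbb P$, excess | $-\ln\mathbb P$, deficit |
|---|---|---|---|
| Segment | $\ell k\ln k/2\pi^3$ | $I(x)k^{1/2}$, eq. (2) | order $k$ |
| Circle | same | $(kR_0)^{2/3}\rho^{-1}(x/\ell)/4b^2$ | at least $ck$ |
| Other analytic curves | same | $I(x)k^{2/3}$, eq. (3) | at least $ck$ |

- An excess of intersections is produced by waves grazing the curve, and its exponential cost is determined exactly.
- Such waves can only raise the density, so the two tails have different speeds.
- We have not determined the exact rate of a deficit, or the crossover between typical fluctuations and the tail.

## Appendix A. Waves crossing the curve

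For an amplitude $m(t,\theta)$, define an operator from $L^2(d\theta/2\pi)$ to $L^2(ds)$ by

$$T_mg(s)=\int m(s/k,\theta)\,e^{i\gamma_k(s)\cdot e_\theta}g(\theta)\frac{d\theta}{2\pi}.$$

We continue $\gamma$ slightly beyond its ends. Fix an even smooth $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\psi(x)=\chi(x)-\chi(2x)$. The first lemma is a van der Corput estimate of a standard type.

**Lemma 1.** *Let $0<\delta\le C$. Suppose that $m$ is compactly supported in $t$, vanishes unless $\delta/C\le|n(t)\cdot e_\theta|\le C\delta$, and satisfies $|\partial_t^jm|\le C\delta^{-j}$ for $j\le2$. Then $\|T_m\|^2\le C'\delta^{-2}E$, where $E=\sup_\theta|\operatorname{supp}m(\cdot,\theta)|$.*

*Proof.* Cut the circle into arcs of length comparable to $\delta$ and at most $\delta/2C$. For each $t$, the support of $m(t,\cdot)$ meets boundedly many of them. It therefore suffices to treat $g$ supported in one arc.

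Up to a constant, the kernel of $T_m^*T_m$ is

$$k\int\overline{m(t,\theta)}\,m(t,\theta')\,e^{ik\gamma(t)\cdot(e_{\theta'}-e_\theta)}dt .$$

On the support of the integrand, $|\tau\cdot(e_{\theta'}-e_\theta)|\ge c\delta|\theta-\theta'|$. The next two $t$-derivatives of $\gamma\cdot(e_{\theta'}-e_\theta)$ are $O(|\theta-\theta'|)$. Two integrations by parts bound the kernel by $CkE(1+k\delta^2|\theta-\theta'|)^{-2}$. Schur's test finishes the proof. ∎

**Lemma 2.** *For each $D$ there is $C$ such that, for large $k$ and all complex $|w|\le D$,*

$$\int_0^L|q_h(s+w)|^2ds\le C\|h\|^2,\qquad \sup_{0\le s\le L}\mathbb E|q_\Psi(s+w)|^2\le C .$$

*Proof.* Taylor expansion of $\gamma_k$ gives $q_h(s+w)=T_mg(s)$ with

$$m=(n\cdot e_\theta)^2e^{iw\tau\cdot e_\theta}+O(1/k).$$

The second claim follows because $m$ is bounded. The $O(1/k)$ term has Hilbert–Schmidt norm $O(k^{-1/2})$. Multiply the main term by a cutoff in $t$ equal to $1$ on $[0,\ell]$, and decompose it with $\psi(n\cdot e_\theta/\delta)$, $\delta=1,\frac12,\frac14,\ldots$ Each piece is $\delta^2$ times an amplitude covered by Lemma 1. Its norm is thus $O(\delta)$, and these norms are summable. ∎

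## Appendix B. Proof of Proposition 1

### B.1. A law of large numbers uniform in the shift

Let $\Phi(Z,q)=\Phi_0(Z)+q\Phi_1(Z)$, where $\Phi_0$ and $\Phi_1$ are Lipschitz and vanish at infinity. Put $\bar\Phi(a)=\mathbb E\,\Phi(Z_\xi+ae^{i\varphi},q_\xi)$, with $\varphi$ uniform. This function is also Lipschitz and vanishes at infinity.

**Lemma 3.** *For each $\epsilon>0$ there is $c>0$ and, for large $k$, a closed set $G$ of probability at least $0.99$, such that for $F_0\in G$ and $\frac12\|h\|^2\le ck$,*

$$\Big|\int_0^L\Phi(Z_{F_0+h},q_{F_0+h})\,ds-\int_0^L\bar\Phi(Z_h)\,ds\Big|\le\epsilon k .$$

*Proof.* For a function $u$ on $[0,D]$, with associated $Z$ and $q$, set

$$\Delta(u)=\sup_{a\in\mathbb C}\Big|\frac1D\int_0^D\Phi(Z(s)+ae^{is},q(s))\,ds-\bar\Phi(a)\Big| .$$

The process $\xi$ is mixing because $J_0\to0$. For fixed $a$, the ergodic theorem for the shift by $2\pi$ shows that the expression under the supremum tends to zero in $L^1$ as $D\to\infty$.

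The integrand is Lipschitz in $a$ with constant $C(1+|q|)$. Moreover, $\mathbb E\sup_{|a|\ge M}|\Phi(Z_\xi+a,q_\xi)|\to0$ as $M\to\infty$. A finite net of values of $a$ therefore gives $\mathbb E\Delta(\xi)\to0$. Fix $D$ so that $\mathbb E\Delta(\xi)<\epsilon'$.

Divide $[0,L]$ into blocks of length $D$ and one shorter remainder. Let $u_j$ be the restriction of $u_F$ to the $j$th block, translated to $[0,D]$. On a block, the restrictions of $\Psi$ to the curve and to its tangent line differ in $C^2$ by $O(1/k)$ in root mean square. The latter has the law of $\xi$. Since

$$|\Delta(u)-\Delta(\tilde u)|\le C\|u-\tilde u\|_{C^2}(1+\|u\|_{C^2}+\|\tilde u\|_{C^2}),$$

we get $\mathbb E\Delta(u_j)<2\epsilon'$ for all $j$ when $k$ is large. By Markov's inequality, with a suitable $C$, the set

$$G=\Big\{F:\ D\sum_j\Delta(u_j)\le400\epsilon'L,\ \int_0^Lq_F^2\,ds\le Ck\Big\}$$

has probability at least $0.99$.

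By (4), on the $j$th block $Z_h(jD+s)$ differs from $Z_h(jD)e^{is}$ by at most the integral of $|q_h|$ over that block. Make this replacement in both integrals of the lemma, and replace $q_{F_0+h}$ by $q_{F_0}$. By Cauchy–Schwarz and Lemma 2, the total change is at most

$$CD\,\big\|1+|q_{F_0}|\big\|_{L^2}\|q_h\|_{L^2}\le CD\sqrt k\,\|h\| .$$

What remains is at most $400\epsilon'L$, plus $O(\sqrt k)$ from the last short block. Choose $\epsilon'$ small, and then $c$ small. ∎

### B.2. The exceptional set

Divide $[0,L]$ into equal cells with centres $s_j$ and half-length $r_0\in[D_0,2D_0]$, where $D_0$ is a constant fixed below. Let $Q_j$ be the maximum of $|q|$ on the complex disc $|s-s_j|\le4r_0$.

The sub-mean value inequality and Lemma 2 give $\sum Q_j(h)^2\le C\|h\|^2$ and $\mathbb E\sum Q_j(\Psi)^2\le Ck$. Since $(\sum Q_j^2)^{1/2}$ is a seminorm, Borell's inequality shows that

$$\sum_jQ_j^2\le Ck \tag{B1}$$

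outside an event of probability $e^{-k}$.

Next we claim that, for a sufficiently large $M=M(\epsilon)$,

$$\sum_j\ln^+\frac{e^{-M}}{|u(s_j)|}\le\epsilon k \tag{B2}$$

outside an event of probability $e^{-ck}$. By a union bound it suffices to treat an arc whose tangent turns by at most $\pi/4$.

On such an arc choose a nonzero smooth weight $0\le\beta(\theta)\le1$, supported in directions at an angle of at least $\pi/8$ from every chord. Two integrations by parts give

$$\Big|\int\beta\,e^{i(\gamma_k(s)-\gamma_k(s'))\cdot e_\theta}d\theta\Big|\le C|s-s'|^{-2}.$$

For real $c_j$ it follows that

$$\operatorname{Var}\sum c_ju(s_j)\ge\int\beta\,\Big|\sum c_je^{i\gamma_k(s_j)\cdot e_\theta}\Big|^2\frac{d\theta}{2\pi}\ge\Big(\int\beta\frac{d\theta}{2\pi}-\frac C{D_0^2}\Big)\sum c_j^2 .$$

Fix $D_0$ so that the last bracket is positive. Then, in law, $u(s_j)=c\zeta_j+Y_j$, where the $\zeta_j$ are independent standard Gaussians, independent of $Y$. Uniformly in $y$,

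$$\mathbb E\exp\Big(\tfrac12\ln^+\frac{e^{-M}}{|c\zeta+y|}\Big)\le1+Ce^{-M}.$$

Conditioning on $Y$ and applying Markov's inequality proves (B2).

Let $B$ be the set where (B1) or (B2) fails, or where $Z$ has a real zero.

### B.3. Removing the singularity

For $0<\eta<1$ let $V_\eta(Z)=\operatorname{Re}Z/\max(|Z|^2,\eta^2)$. We apply Lemma 3 to two functions:

- $qV_\eta(Z)$, with tolerance $\epsilon$;
- a Lipschitz function of $Z$ with values in $[0,1]$, equal to $1$ for $|Z|\le2\eta$ and $0$ for $|Z|\ge3\eta$, with tolerance $\eta^2$.

Let $G$ be the intersection of the two resulting sets and their negatives. Take $F=F_0+h$ as in the proposition, and write $u,Z,q$ for $u_F,Z_F,q_F$.

Call a cell *weak* if $|Z|<\eta$ somewhere in it. Since $Z_\xi$ has a bounded density, the second application shows that $\{|Z|\le2\eta\}$ has measure at most $C\eta^2k$. By (4), $\big||Z|'\big|\le|q|$. So a weak cell with $Q_j\le\eta^{-1/2}$ contributes at least $\eta^{3/2}$ to this measure. By (B1), at most $C\eta k$ cells have $Q_j>\eta^{-1/2}$. Hence there are at most $C\eta^{1/2}k$ weak cells.

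On the disc around a weak cell, (4) gives $|Z|\le C(1+Q_j)$ for the holomorphic continuation of $Z$. Also $|Z(s_j)|\ge|u(s_j)|$.

We use a lemma from [17, §3.9]. Suppose $f$ is holomorphic and $|f/f(s_0)|<e^K$ on $|s-s_0|\le4r_0$, with $K>1$. Then, for $|s-s_0|\le r_0$,

$$\frac{f'(s)}{f(s)}=\sum_z\frac1{s-z}+O(K/r_0),$$

where $z$ runs over the zeros with $|z-s_0|\le2r_0$.

By Jensen's formula there are $O(K)$ such zeros. Each contributes at most $\pi$ to the variation of $\arg f$ along the real axis. Taking $f=Z$, we get for every weak cell

$$\int_{\rm cell}|qV(Z)|\,ds\le C\Big(1+Q_j+\ln^+\frac1{|u(s_j)|}\Big).$$

Now $V=V_\eta$ outside the weak cells, and $|V-V_\eta|\le|V|$ everywhere. Summing with (B1), (B2) and Cauchy–Schwarz gives

$$\int_0^L|q(V-V_\eta)(Z)|\,ds\le C\big(\eta^{1/4}+M\eta^{1/2}+\epsilon\big)k .$$

Choose $\eta\le\epsilon$ so that this is $O(\epsilon k)$.

Finally, replacing $V$ by $V_\eta$ changes $\mu(p)$ by $O(\eta)$, uniformly in $p$. Indeed, after conditioning $q_\xi$ is replaced by $\xi/2$, and $|\xi|$ times the density of $Z_\xi$ is bounded. Equation (5), the first application of Lemma 3, and (6) now give

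$$\pi N=L-\int_0^L\mu(|Z_h|^2)\,ds+O(\epsilon k)=\pi k\,\mathcal N_k(h)+O(\epsilon k).$$

Rescaling $\epsilon$ proves the proposition. ∎

## Appendix C. Proof of Proposition 2

All operators here map into $L^2(kA,ds)$. Limits are taken with $k\to\infty$ first and a parameter $R\to\infty$ afterwards.

### C.1. Isolating the grazing directions

Put $\delta_0(t)=R|\kappa(t)|^{1/3}k^{-1/3}$. Write $\chi(n\cdot e_\theta/\delta_0)=m^++m^-$ according to the sign of $\tau\cdot e_\theta$, and let $T^\pm=T_{m^\pm}$. We have $Z_h=T_mg$ with $m=1+\tau\cdot e_\theta$, and we claim that

$$\|Z_h-2T^+g\|\le(CR^{-1/2}+o(1))\,k^{1/6}\|g\| . \tag{C1}$$

The amplitudes $(m-2)m^+$ and $mm^-$ are $O_R(k^{-2/3})$, so they give operators of Hilbert–Schmidt norm $o(1)$. Decompose $m(1-m^+-m^-)$ with $\psi(n\cdot e_\theta/2^j\delta_0)$, $j\ge1$, after a cutoff to a slight enlargement of $A$. Lemma 1 applies with $\delta=2^jRk^{-1/3}$, and $E\le C\delta$ because $\kappa\neq0$. Summing the norms $C\delta^{-1/2}$ gives (C1).

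Set $S^\pm=k^{-1/6}|\kappa|^{1/6}T^\pm$ and $S=(S^+,S^-)$. Let $S_i^\pm$ be the component belonging to $A_i$.

The off-diagonal blocks of $SS^*$ have norm $o(1)$. For the same arc and opposite signs, the angular supports are disjoint. For different arcs, the kernel is an integral over $\theta$ with phase $k(\gamma(t)-\gamma(t'))\cdot e_\theta$. On its support, $e_\theta$ is within $O_R(k^{-1/3})$ of both tangent directions. There is no common tangent line, so compactness gives $|(\gamma(t)-\gamma(t'))\cdot e_\theta^\perp|\ge c$. Each integration by parts gains $k^{-2/3}$, and the kernel is smaller than any power of $k$.

### C.2. The Airy operator

The block $S_i^-S_i^{-*}$ is the complex conjugate of $S_i^+S_i^{+*}$, so it suffices to study $S_i^+$. On a slight enlargement of $A_i$, introduce $z(t)=k^{1/3}\int^t|\kappa|^{2/3}$. Define

$$(Wg)(z(t))=(2\pi)^{-1/2}k^{-1/6}|\kappa(t)|^{1/6}e^{ik(\gamma(t)\cdot\tau(t)-t)}g(\vartheta(t)),$$

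$$(Uf)(kt)=k^{-1/3}|\kappa(t)|^{1/3}e^{ikt}f(z(t)).$$

Changing variables shows that $WW^*=1$, and that $U$ is unitary from $L^2(z(A_i))$ onto $L^2(kA_i)$.

Substitute $\theta=\vartheta(t')$ in $S_i^+$, and write $z=z(t)$, $z'=z(t')$. Then $U^{-1}S_i^+g$ is obtained by applying to $Wg$ the kernel

$$(2\pi)^{-1/2}\Big|\frac{\kappa(t')}{\kappa(t)}\Big|^{1/6}m^+(t,\vartheta(t'))\exp\Big(ik\int_{t'}^t\big[\cos(\vartheta(r)-\vartheta(t'))-1\big]dr\Big).$$

It is supported in $|z-z'|\le3R$. There the phase is

$$-k\kappa(t')^2(t-t')^3/6+O(k|t-t'|^4)=-(z-z')^3/6+O_R(k^{-1/3}).$$

Also $m^+=\chi((z-z')/R)+O_R(k^{-1/3})$. Up to an operator of norm $o(1)$, the kernel is therefore convolution with

$$K_R(z)=(2\pi)^{-1/2}\chi(z/R)\,e^{-iz^3/6}.$$

Consequently $U^{-1}S_i^+S_i^{+*}U$ is, up to $o(1)$, the Fourier multiplier $|\hat K_R|^2$ compressed to $z(A_i)$.

Without the cutoff, the Fourier transform is $\sqrt{2\pi}\,2^{1/3}\mathrm{Ai}(2^{1/3}\omega)$, a bounded and uniformly continuous function. The cutoff convolves it with an approximate identity. Hence

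$$\Lambda_R:=\max|\hat K_R|^2\to2\pi b^2,\qquad \|S\|^2\le\Lambda_R+o(1).$$

### C.3. Conclusion

For real $h$ we have $S^-g=\overline{S^+g}$, so $\|S^+g\|^2\le\frac12(\Lambda_R+o(1))\|g\|^2$. With (C1), this gives

$$\int_{kA}|\kappa|^{1/3}|Z_h|^2ds\le\big(2\Lambda_R+O(R^{-1/2})+o(1)\big)k^{1/3}\|h\|^2 .$$

Dividing by $k$ and letting $R\to\infty$ proves (a).

For (b), let $\omega_R$ maximize $|\hat K_R|$. On each $A_i$ put

$$f(kt)=|\kappa(t)|^{1/6}a(t)\,e^{ikt+i\omega_Rz(t)} .$$

Then $\|f\|^2=k\int|\kappa|^{1/3}a^2dt$. The function $U^{-1}f$ is $e^{i\omega_Rz}$ times an envelope varying on the scale $k^{1/3}$. Therefore

$$SS^*(f,\bar f)=\Lambda_R(f,\bar f)+o(\|f\|).$$

Take $g=k^{-1/6}(2\Lambda_R)^{-1}S^*(f,\bar f)$, which satisfies $g(\theta+\pi)=\overline{g(\theta)}$. It obeys

$$\|g\|^2=\frac{k^{2/3}}{2\Lambda_R}\Big(\int|\kappa|^{1/3}a^2dt+o(1)\Big),\qquad \big\|2T^+g-|\kappa|^{-1/6}f\big\|=o(\sqrt k).$$

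By (C1), $|Z_h(k\,\cdot)|$ is within $CR^{-1/2}+o(1)$ of $a$ in $L^2(A)$. Letting $R\to\infty$ slowly with $k$ proves (b). ∎

## Appendix D. Proof of Theorem 2

Let $d=|\gamma_k(s)-\gamma_k(s')|$. Rice's formula [2, 15] gives $\operatorname{Var}N=\rho_0L+\rho_0^2\iint\mathcal R\,ds\,ds'$, with

$$1+\mathcal R=\frac{2\sigma\sigma'}{\sqrt{1-J_0(d)^2}}\Big(\sqrt{1-\hat c^2}+\hat c\arcsin\hat c\Big).$$

Here $\sigma,\sigma'$ are the standard deviations of $u'(s),u'(s')$ conditioned on $u(s)=u(s')=0$, and $\hat c$ is their conditional correlation. Let $\mathcal R_0$ be the same function for a segment.

Fix $D$. For $|s-s'|\le D$, comparison of $u'$ with the difference quotient of $u$ gives $\sigma,\sigma'\le Cd$. So $\mathcal R$ is uniformly bounded. At each fixed separation, $\mathcal R\to\mathcal R_0$ uniformly along the curve. This region contributes $o(k)$ to $\iint(\mathcal R-\mathcal R_0)$.

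For large $d$, Gaussian regression gives

$$\sigma^2=\tfrac12-\frac{J_1^2\cos^2\phi}{1-J_0^2},\qquad \hat c=2J_0\cos\phi\cos\phi'+O(d^{-3/2}),$$

and similarly for $\sigma'$. The Bessel asymptotics then yield

$$\mathcal R=\frac{\cos2\phi\cos2\phi'+(2+\cos2\phi)(2+\cos2\phi')\sin2d}{2\pi d}+O(d^{-2}).$$

The same expansion, with $\phi=\phi'=0$ and $d=|s-s'|$, holds for $\mathcal R_0$.

Over $|s-s'|>D$ the remainders contribute $O(k/D)$. On a closed curve, the pairs near the seam $\gamma(0)=\gamma(\ell)$ add $O(\ln k)$ to this error. The non-oscillating terms give the integral in the theorem up to $o(k)$, since its integrand is bounded near the diagonal and integrable elsewhere.

It remains to bound the oscillating terms. For a small fixed $\delta$ and $D<|s-s'|<\delta k$, we have $|\partial_{s'}d|\ge\frac12$, and one integration by parts gives $O(k/D)$. On the rest of the square the contribution is $o(k)$ by the Riemann–Lebesgue lemma, because $|\gamma(t)-\gamma(t')|$ is analytic and nonconstant there. Letting $D\to\infty$ proves the theorem. ∎

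## References

[1] M. V. Berry, Regular and irregular semiclassical wavefunctions, *J. Phys. A* **10** (1977) 2083.

[2] A. Aronovitch and U. Smilansky, The statistics of the points where nodal lines intersect a reference curve, arXiv:0704.3350.

[3] Z. Rudnick and I. Wigman, Nodal intersections for random eigenfunctions on the torus, arXiv:1402.3621.

[4] H. H. Nguyen, Concentration of the number of intersections of random eigenfunctions on flat tori, arXiv:2008.04111.

[5] I. Wigman, On the nodal structures of random fields: a decade of results, arXiv:2206.10020.

[6] L. Gass, G. Peccati and M. Stecconi, Scars in random waves and the FGF 1/2 universality class, arXiv:2606.07842.

[7] R. Basu, A. Dembo, N. Feldheim and O. Zeitouni, Exponential concentration for zeroes of stationary Gaussian processes, arXiv:1709.06760.

[8] N. Feldheim, O. Feldheim and L. Priya, A sharp transition in zero overcrowding and undercrowding probabilities for stationary Gaussian processes, arXiv:2303.14808.

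[9] F. Nazarov and M. Sodin, On the number of nodal domains of random spherical harmonics, *Amer. J. Math.* **131** (2009) 1337.

[10] M. Ledoux, *Isoperimetry and Gaussian Analysis*, Lecture Notes in Math. 1648, Springer, 1996, chapter 4.

[11] D. Tataru, On the regularity of boundary traces for the wave equation, *Ann. Scuola Norm. Sup. Pisa* **26** (1998) 185.

[12] N. Burq, P. Gérard and N. Tzvetkov, Restrictions of the Laplace–Beltrami eigenfunctions to submanifolds, *Duke Math. J.* **138** (2007) 445.

[13] L. J. Landau, Bessel functions: monotonicity and bounds, *J. London Math. Soc.* **61** (2000) 197.

[14] G. Foltin, S. Gnutzmann and U. Smilansky, The morphology of nodal lines: random waves versus percolation, arXiv:nlin/0407012.

[15] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[16] S. O. Rice, Statistical properties of a sine wave plus random noise, *Bell Syst. Tech. J.* **27** (1948) 109.

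[17] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
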